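\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Drs}{\mathsf{Drs}_\alpha}
\newcommand{\Dr}{\mathsf{Dr}_\alpha}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\Pw}{\mathfrak{P}}
\newcommand{\Uf}{\operatorname{Uf}}

\begin{document}

\title[Free relativized diagonal-free set algebras]{A one-page proof that free relativized diagonal-free set algebras are atomless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Khaled proved that the free relativized diagonal-free set algebras of dimension $\alpha\ge2$ with at least one generator are atomless, and that their only zero-dimensional elements are $0$ and $1$. We derive both facts directly from the definitions, by multiplying an arbitrary model by one fixed path. The proof treats all dimensions and all sets of generators at once. It gives an explicit term that splits every nonzero element of a given depth. Independently, we give short proofs of their other main results: axiomatizability, the finite base property, decidability, generation by locally finite-dimensional algebras, and superamalgamation.
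\end{abstract}

\maketitle

\section{Introduction}

Fix an ordinal $\alpha\ge2$. A \emph{unit} is a set $V$ of sequences of length $\alpha$. Its \emph{base} is the set of all their entries. For $i<\alpha$, write $v\equiv_i w$ if $v(j)=w(j)$ for all $j\ne i$. Let $\Pw(V)$ be the Boolean algebra of subsets of $V$ with the additional operations
\[
c_iY=\{v\in V: v\equiv_i w\text{ for some }w\in Y\}\qquad(i<\alpha).
\]
The class $\Drs$ consists of the algebras embeddable in some $\Pw(V)$. We allow $V=\emptyset$. This adds only the one-element algebra, which every variety must contain, and it does not affect the free algebras.

A \emph{valuation} $e$ in $V$ assigns a subset of $V$ to each variable in a set $X$, and hence a subset $e(t)$ to each term $t$ over $X$. The free algebra $\Fr_X$ of $\Drs$ consists of the terms over $X$, two terms being identified if they agree under all valuations in all units. The \emph{depth} of a term is the maximal number of nested operations $c_i$ in it.

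An element $a$ is \emph{zero-dimensional} if $c_ia=a$ for all $i$. An algebra is \emph{locally finite-dimensional} if each of its elements satisfies $c_ia=a$ for all but finitely many $i$. We put
\[
Dy=c_0y+c_1y .
\]

The main theorem is the following. It contains Theorems 2 and 3 of Banerjee and Khaled \cite{BK}.

\begin{theorem}\label{A}
Let $X$ be any set.
\begin{enumerate}
\item If $X\neq\emptyset$, then $\Fr_X$ is atomless. More precisely, fix $x\in X$ and put
\[
\sigma_k=D^{2k+2}\bigl(-D^{k+1}x\bigr).
\]
If $t$ has depth at most $k$ and $t\ne0$ in $\Fr_X$, then $t\cdot\sigma_k\ne0$ and $t\cdot-\sigma_k\ne0$.
\item If $c_0t=t=c_1t$ in $\Fr_X$, then $t=0$ or $t=1$. In particular, $0$ and $1$ are the only zero-dimensional elements of $\Fr_X$.
\item $\Fr_\emptyset$ has exactly two elements.
\end{enumerate}
\end{theorem}

We also prove their remaining main result, \cite[Theorem 1]{BK}. It is not used in our proof of Theorem~\ref{A}.

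\begin{theorem}\label{B}
\leavevmode
\begin{enumerate}
\item $\Drs$ is the variety axiomatized by the Boolean axioms and the schemata
\begin{equation}\label{ax}
c_i0=0,\qquad y\le c_iy,\qquad c_i(y\cdot c_iz)=c_iy\cdot c_iz\qquad(i<\alpha).
\end{equation}
\item It is generated by its algebras with finite base.
\item Its equational theory is decidable.
\item It is generated by its locally finite-dimensional algebras.
\item It has the superamalgamation property.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The only earlier proof I know of atomlessness and of the statement on zero-dimensional elements, for all $\alpha$ and $X$, is that of \cite{BK}. It starts from a normal form theorem \cite{Kh}. It builds a tree-like unit labelled by normal forms, proves a truth lemma for it, and deduces the axiomatization. It then finds an alternating branch in the tree and modifies the tree in two ways, one for each statement. The truth lemma must be checked again for each modification. Atomlessness needs a further induction along the branch, and a separate argument, due to Pigozzi, when $X$ is infinite.

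By Theorem~\ref{B}(1), $\Fr_X$ is the Lindenbaum algebra of the modal logic S5 with $\alpha$ agents. For finite $\alpha$ and finite nonempty $X$, the modal forms of both statements are older. The canonical model is a Cantor set, and it has a dense component under the accessibility relations. See Simon \cite[\S2]{Si11}, who credits these facts to \cite{FHV} and \cite{Si99}, respectively.

Two ideas used below come from logics with one modality. Achilleos \cite{Ac} shows that the logics D and T have no satisfiable complete formula containing a variable. He unravels a model, truncates it, and attaches a point at which all variables are true, or all are false. Williamson \cite{Wi} proves his ``rule of margins'', an analogue of Theorem~\ref{A}(2), by joining two models with a path; see also \cite[\S3]{Je}. These constructions need arbitrary accessibility relations, whereas ours must be the relations $\equiv_i$ on a set of sequences.

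As noted in \cite{BK}, Theorem~\ref{B} is closely related to earlier work of N\'emeti, Monk and Marx. For relativized cylindric set algebras, the finite base property was proved in \cite{AHN} from Herwig's theorem on extending partial isomorphisms.

\subsection*{What is new}
The contribution is the proof of Theorem~\ref{A}. The coordinatewise product of two units is again a unit. Multiplying by a path therefore produces distant copies of a model, on which the valuation can be changed freely. No normal forms, unravelling, axiomatization or finite models are needed, and the only lemma is a short induction on terms. The uniform splitting term $\sigma_k$, and the use of only two operations in part (2), slightly sharpen the statements of \cite{BK}.

For Theorem~\ref{B}, we replace the inductive construction of a unit by an explicit formula (Lemma~\ref{cover}). The other steps of that proof are standard and are written out in full.

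\section{Proof of Theorem \ref{A}}

Consider the staircase
\[
p_n=(\lceil n/2\rceil,\lfloor n/2\rfloor,0,0,\dots)\qquad(n<\omega),
\]
a path of $\alpha$-sequences whose first two coordinates run through $(0,0),(1,0),(1,1),(2,1),\dots$. Given a unit $V$, form the unit
\[
V^*=\{[v,n]:v\in V,\ n<\omega\},\qquad\text{where }[v,n]=\bigl((v(j),p_n(j))\bigr)_{j<\alpha}.
\]
The sequence $[v,n]$ determines $v$ and $n$, and we call $n$ its \emph{level}. We have $[v,n]\equiv_i[w,m]$ exactly when $v\equiv_iw$ and $p_n\equiv_ip_m$. Hence:
\begin{enumerate}
\item[(a)] if $[v,n]\equiv_i[w,m]$, then $v\equiv_iw$ and $|n-m|\le1$;
\item[(b)] if $v\equiv_iw$, then $[v,n]\equiv_i[w,n]$;
\item[(c)] $[v,n]\equiv_0[v,n+1]$ for even $n$, and $[v,n]\equiv_1[v,n+1]$ for odd $n$.
\end{enumerate}
A valuation $f$ in $V^*$ \emph{copies} a valuation $e$ in $V$ \emph{at level $m$} if $[w,m]\in f(y)\Leftrightarrow w\in e(y)$ for all $w\in V$ and $y\in X$.

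\begin{lemma}\label{local}
If $t$ has depth at most $k$, and $f$ copies $e$ at every level $m$ with $|m-n|\le k$, then $[v,n]\in f(t)\Leftrightarrow v\in e(t)$ for all $v\in V$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $k$ and $n$ at once. Variables and Boolean operations are immediate. For $t=c_is$, the induction hypothesis applies to $s$ at every level $m$ with $|m-n|\le1$. If $[v,n]\equiv_i[w,m]\in f(s)$, then $v\equiv_iw\in e(s)$ by (a). If $v\equiv_iw\in e(s)$, then $[v,n]\equiv_i[w,n]\in f(s)$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $c_i0=0$ and $c_i1=1$, every variable-free term equals $0$ or $1$. These differ in any nonempty unit, which proves (3).

Now let $t$ have depth at most $k$, and let $e$ be a valuation in a unit $V$. Let $e_0$ and $e_1$ send every variable to $\emptyset$ and to $V$, respectively. For $\varepsilon\in\{0,1\}$, let $f_\varepsilon$ be the valuation in $V^*$ that copies $e$ at the levels $\le k$ and copies $e_\varepsilon$ at the levels $>k$.

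\smallskip
(1) If $t\ne0$, we can choose $V$, $e$ and $v$ with $v\in e(t)$. By Lemma~\ref{local}, $[v,0]$ lies in both $f_0(t)$ and $f_1(t)$.

The set $f_1(x)$ contains $[w,n+k+1]$ for all $w$ and $n$. By (c), $f_1(D^{k+1}x)=V^*$, and so $f_1(\sigma_k)=\emptyset$. Thus $[v,0]\in f_1(t\cdot-\sigma_k)$.

The set $f_0(x)$ lies in the levels $\le k$. By (a), $f_0(D^{k+1}x)$ lies in the levels $\le2k+1$, so it omits $[v,2k+2]$. By (c), $[v,0]\in f_0(\sigma_k)$. Thus $[v,0]\in f_0(t\cdot\sigma_k)$.

\smallskip
(2) If $c_0t=t=c_1t$, then $f_0(t)$ is closed under $\equiv_0$ and $\equiv_1$. Using Lemma~\ref{local}, then (c), then Lemma~\ref{local} again, we get
\[
v\in e(t)\iff[v,0]\in f_0(t)\iff[v,2k+1]\in f_0(t)\iff v\in e_0(t).
\]
As $V$, $e$ and $v$ are arbitrary, $t$ equals the variable-free term $t(0,\dots,0)$ in $\Fr_X$. So $t$ is $0$ or $1$.
\end{proof}

\begin{remark}[The logical form]
The same proof shows that no satisfiable formula decides all formulas in equality-free first-order logic on general assignment models. Here the language is relational and has a symbol $R$ of positive rank. A model is a structure $M$ with a nonempty set $V\subseteq{}^\alpha M$ of assignments to the variables $z_i$, and $\exists z_i$ is read as $c_i$.

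Let $X$ be the set of atomic formulas and $e$ the valuation induced by $M$. Take $k$ even and $x=R(z_0,\dots,z_0)$. Define a structure $M_\varepsilon$ on $M\times\omega$ as follows. At a tuple $((a_1,n_1),\dots,(a_r,n_r))$ with all $n_j\le k/2$, each relation has the truth value it has at $(a_1,\dots,a_r)$ in $M$. At every other tuple it has truth value $\varepsilon$. The valuation that $M_\varepsilon$ induces in $V^*$ copies $e$ at the levels $\le k$, and gives $x$ the truth value $\varepsilon$ at the levels $>k$. The proof of (1) used only these two properties of $f_\varepsilon$.
\end{remark}

\section{Proof of Theorem \ref{B}}

Let $\Dr$ be the variety defined by the Boolean axioms and \eqref{ax}. A \emph{frame} is a set $W$ with equivalence relations $\sim_i$ for $i<\alpha$. Every unit is a frame. We define $\Pw(W)$ as for units. It satisfies \eqref{ax}, so $\Drs\subseteq\Dr$.

A \emph{cover} is a surjection of frames $\pi:W'\to W$ that, for every $i$, maps each $\sim_i$-class onto a $\sim_i$-class. The class of $w'$ then meets $\pi^{-1}Y$ exactly when the class of $\pi(w')$ meets $Y$. Hence $\pi^{-1}$ embeds $\Pw(W)$ in $\Pw(W')$.

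\begin{lemma}\label{cover}
Every frame $W$ is covered by a unit, whose base is finite if $W$ is finite.
\end{lemma}

The construction is in the spirit of the mod $2$ homology cover of a graph.

\begin{proof}
Let $G$ be the vector space over $\mathbb F_2$ with basis $W$. Let $H_i$ be the span of the vectors $u+u'$ with $u\sim_iu'$. The coefficients of a vector in $H_i$ sum to zero on each $\sim_i$-class. So, for $u,u'\in W$, we have $u+u'\in H_i$ if and only if $u\sim_iu'$.

Let $V$ consist of all sequences $q=((w,h_j))_{j<\alpha}$ such that $w\in W$, $h_j\in H_j$, only finitely many $h_j$ are nonzero, and
\[
\pi(q):=w+\sum_{j<\alpha}h_j\quad\text{belongs to }W.
\]
The base of $V$ lies in $W\times G$, which is finite if $W$ is. Taking all $h_j=0$ shows that $\pi:V\to W$ is onto.

Suppose $q\equiv_iq'$. As $\alpha\ge2$, the two sequences have the same $w$. So $\pi(q)+\pi(q')=h_i+h_i'\in H_i$, that is, $\pi(q)\sim_i\pi(q')$. Conversely, suppose $\pi(q)\sim_iu$. Adding $\pi(q)+u$ to $h_i$ gives $q'\in V$ with $q'\equiv_iq$ and $\pi(q')=u$.
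\end{proof}

\subsection*{Proof of (1)}
We use the ultrafilter frame of J\'onsson and Tarski \cite{JT}. Let $B\in\Dr$. The range $c_iB$ of $c_i$ is a Boolean subalgebra. Indeed, by \eqref{ax} it contains $0$ and is closed under meets. Also $c_i(-c_iz)\cdot c_iz=c_i0=0$, which together with $-c_iz\le c_i(-c_iz)$ gives $-c_iz=c_i(-c_iz)$.

Let $\Uf B$ be the frame of ultrafilters of $B$, with $u\sim_iv$ if $u\cap c_iB=v\cap c_iB$.

\begin{lemma}\label{ext}
Let $u\in\Uf B$. Let $F\subseteq B$ be nonempty and closed under meets, with $c_ia\in u$ for all $a\in F$. Then $F\subseteq v$ for some $v\sim_iu$.
\end{lemma}

\begin{proof}
If $a\in F$ and $c_ib\in u$, then $c_i(a\cdot c_ib)=c_ia\cdot c_ib\in u$, so $a\cdot c_ib\ne0$. Thus $F\cup(u\cap c_iB)$ extends to an ultrafilter $v$. Since $u\cap c_iB$ is an ultrafilter of $c_iB$, it equals $v\cap c_iB$.
\end{proof}

Taking $F=\{a\}$, we see that $c_ia\in u$ implies $a\in v$ for some $v\sim_iu$. The converse holds because $a\le c_ia$. So the Stone map $a\mapsto\{u:a\in u\}$ embeds $B$ in $\Pw(\Uf B)$. By Lemma~\ref{cover}, $B\in\Drs$.\qed

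\subsection*{Proof of (2), (3) and (4)}
We use filtration (see \cite[\S2.3]{BRV}). Every equation is equivalent to one of the form $t=0$. Suppose that $e(t)\ne\emptyset$ for a valuation $e$ in a unit $V$. Let $\Sigma$ be the set of subterms of $t$, and let $I$ be the finite set of indices occurring in $t$. Put
\[
T_v=\{s\in\Sigma:v\in e(s)\},\qquad W=\{T_v:v\in V\}.
\]
For $i\in I$, let $T\sim_iT'$ mean that $T$ and $T'$ contain the same terms of the form $c_is$. For $i\notin I$, let $\sim_i$ be equality.

Define $g(y)=\{T\in W:y\in T\}$ for variables $y$. We show by induction that $g(s)=\{T\in W:s\in T\}$ for all $s\in\Sigma$. Only the step from $s$ to $c_is$ needs checking. If $c_is\in T_v$, choose $w\equiv_iv$ in $e(s)$; then $s\in T_w$ and $T_w\sim_iT_v$. Conversely, if $s\in T_w$ and $T_w\sim_iT_v$, then $c_is\in T_w$, and so $c_is\in T_v$.

Thus $t=0$ fails in $\Pw(W)$. This algebra is representable on a finite base by Lemma~\ref{cover}. It is locally finite-dimensional because $c_i$ is the identity for $i\notin I$. So every equation that fails in $\Drs$ fails in a member with both properties, which proves (2) and (4).

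To decide whether $t=0$ is valid, it now suffices to inspect the sets of size at most $2^{|\Sigma|}$, with all choices of equivalence relations $\sim_i$ for $i\in I$ and all valuations of the variables of $t$. Up to isomorphism this is a finite search, which proves (3). The procedure only compares indices for equality, so for infinite $\alpha$ they may first be renamed as natural numbers.\qed

\subsection*{Proof of (5)}
Let $A$ be a common subalgebra of $B_1,B_2\in\Drs$. Superamalgamation asks for embeddings $m_1,m_2$ of $B_1,B_2$ in one member of $\Drs$ that agree on $A$ and have the following property: if $m_1(b_1)\le m_2(b_2)$, then $b_1\le a\le b_2$ for some $a\in A$, and likewise with $1$ and $2$ exchanged.

We use the standard fibre product (cf.\ \cite{Ma}),
\[
W=\{(u_1,u_2)\in\Uf B_1\times\Uf B_2:u_1\cap A=u_2\cap A\},
\]
with each $\sim_i$ defined componentwise.

The projection $W\to\Uf B_1$ preserves $\sim_i$. It is onto, because ultrafilters of $A$ extend to $B_2$. Suppose $(u_1,u_2)\in W$ and $v_1\sim_iu_1$. Every $a\in v_1\cap A$ satisfies $c_ia\in u_1\cap A\subseteq u_2$. Lemma~\ref{ext} gives $v_2\sim_iu_2$ containing $v_1\cap A$, and then $(v_1,v_2)\in W$. So this projection is a cover, and by symmetry so is the other. Therefore
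\[
m_j(b)=\{(u_1,u_2)\in W:b\in u_j\}\qquad(j=1,2)
\]
defines embeddings $B_j\to\Pw(W)$ that agree on $A$. By (1), $\Pw(W)\in\Drs$.

Suppose that no $a\in A$ satisfies $b_1\le a\le b_2$. Then some $u_2\in\Uf B_2$ contains $-b_2$ and the filter $\{a\in A:b_1\le a\}$ of $A$. For $a\in u_2\cap A$ we have $a\cdot b_1\ne0$, since otherwise $b_1\le-a$ and $-a\in u_2$. So some $u_1\in\Uf B_1$ contains $b_1$ and $u_2\cap A$. Then $(u_1,u_2)\in m_1(b_1)\setminus m_2(b_2)$. The other direction is symmetric.\qed

\end{document}
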